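\documentclass[reqno,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setenumerate{label={\normalfont(\roman*)}}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{claimproof}{\begin{proof}[Proof of the claim]\renewcommand{\qedsymbol}{$\blacksquare$}}{\end{proof}}

\newcommand{\N}{\mathbb N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\down}[1]{\lceil #1\rceil}
\newcommand{\pred}[1]{\lceil #1\rceil^{\circ}}
\newcommand{\up}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\conv}{conv}
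\DeclareMathOperator{\cf}{cf}

\title[Tree-decompositions into cliques]{Forbidden induced minors for tree-decompositions into cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Chordal graphs; tree-decompositions; induced minors; order trees.}
\subjclass[2020]{05C63, 05C62, 05C83, 03E05}

\begin{document}

\begin{abstract}
Halin showed that an infinite chordal graph need not have a tree-decomposition into cliques, and Diestel determined the countable graphs that have one. We solve this problem for graphs of arbitrary cardinality. A chordal graph has a tree-decomposition into cliques, or equivalently into maximal cliques, if and only if it excludes as induced minors two countable graphs and the $T$-graphs of two types of uncountable order trees~$T$. As a consequence, we characterise the graphs of any size that have a simplicial tree-decomposition into primes.

We also show that it is enough to exclude three countable graphs: the two mentioned above and the comparability graph of the infinite binary tree. This strictly improves the sufficient condition of Pitz, Real and Schaut.
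\end{abstract}

\maketitle

\section{Introduction}

A \emph{chordal} graph is one whose only induced cycles are triangles. Chordality is necessary for a graph to have a tree-decomposition into cliques, and for finite graphs it is also sufficient. Halin~\cite{Halin} found a countable chordal graph with no such decomposition, and proved that chordal graphs whose cliques are all finite do have one. Further sufficient conditions are due to K\v{r}\'i\v{z} and Thomas~\cite{KT} and to Chudnovsky, Nguyen, Scott and Seymour~\cite{CNSS}. All of these are covered by the following theorem from~\cite{PRS}. In it, a \emph{strict comb of cliques} is an infinite clique $\{v_1,v_2,\dots\}$ together with vertices $w_1,w_2,\dots$ such that the neighbours of $w_i$ in the clique are exactly $v_1,\dots,v_i$.

\begin{theorem}[Pitz, Real and Schaut 2026]\label{thm:PRS}
If a chordal graph contains no strict comb of cliques, then it has a tree-decomposition whose bags are maximal cliques.
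\end{theorem}

The same authors characterise the connected graphs with a tree-decomposition into \emph{finite} cliques \cite[Theorem~1.3]{PRS}. They record the characterisation for arbitrary cliques, and for maximal cliques, as an open problem. Our first main result solves both versions of this problem. To state it we need to describe the obstructions.

A graph $H$ is an \emph{induced minor} of $G$ if there are disjoint connected \emph{branch sets} $B_v\subseteq V(G)$, for $v\in V(H)$, such that distinct $u,v$ are adjacent in $H$ if and only if $G$ has an edge between $B_u$ and $B_v$. Take an infinite clique $\{q,s_0,s_1,\dots\}$ and further vertices $x_0,x_1,\dots$, and join $x_i$ to $s_j$ whenever $j\le i$. The graph $H_1$ arises by turning $x_0x_1\dots$ into a ray, and the graph $H_2$ by turning $\{x_0,x_1,\dots\}$ into a clique. The first is Halin's example. Diestel~\cite{DMinors,DRep} settled the countable case of the problem by showing that these two graphs, excluded as so-called simplicial minors, are the only obstructions there.

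The uncountable obstructions come from order trees. An \emph{order tree} is a partially ordered set $T$ with a least element in which the predecessors of each node are well-ordered. Its \emph{branches} are its maximal chains. Following Brochet and Diestel~\cite{BD}, a \emph{$T$-graph} is a graph on $T$ in which the ends of every edge are comparable, and in which for all $s<t$ the node $t$ has a neighbour $s'$ with $s\le s'<t$. An example is the comparability graph of $T$. Let $T$ be an order tree whose size $\kappa$ is regular and uncountable.
\begin{itemize}
\item $T$ is a \emph{weak Kurepa tree} if it has height $\kappa$ and more than $\kappa$ branches of order type~$\kappa$.
\item We call $T$ a \emph{Fodor tree} if there are an injective enumeration $T=\{t_\alpha:\alpha<\kappa\}$ and a stationary set $S\subseteq\kappa$ such that
\begin{enumerate}[label={\normalfont(F\arabic*)}]
\item\label{F1} for each $\alpha\in S$, all predecessors of $t_\alpha$ lie in $\{t_\beta:\beta<\alpha\}$, and
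\item\label{F2} for each branch $b$, there are fewer than $\kappa$ many $\alpha\in S$ such that all predecessors of $t_\alpha$ lie in $b$.
\end{enumerate}
\end{itemize}
Every Aronszajn tree is a Fodor tree. So is the tree obtained from the infinite binary tree by choosing $\aleph_1$ of its branches and placing one new node above each.

\begin{theorem}\label{thm:main}
The following are equivalent for every graph $G$.
\begin{enumerate}
\item\label{m:max} $G$ has a tree-decomposition into distinct maximal cliques.
\item\label{m:cliques} $G$ has a tree-decomposition into cliques.
\item\label{m:minors} $G$ is chordal, and no induced minor of $G$ is $H_1$, $H_2$, or a $T$-graph for a Fodor tree or a weak Kurepa tree $T$.
\end{enumerate}
\end{theorem}

Condition~\ref{m:cliques} says that $G$ is the intersection graph of a family of subtrees of a tree, so Theorem~\ref{thm:main} characterises these graphs too. The theorem is proved in ZFC. It is analogous to the characterisation of the graphs with normal spanning trees by forbidden minors, begun by Diestel and Leader~\cite{DL} and completed by Pitz~\cite{Pitz}. It also contains the hard direction of \cite[Theorem~1.3]{PRS}; see Remark~\ref{rem:finite}. We do not claim that the list of obstructions is irredundant. In particular, we have not decided whether the weak Kurepa trees can be omitted.

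Our second main result is a sufficient condition that involves countable graphs only. Write $\cB$ for the comparability graph of the infinite binary tree $2^{<\omega}$.

\begin{theorem}\label{thm:binary}
Let $G$ be a chordal graph that has neither $H_1$ nor $H_2$ as an induced minor and does not have $\cB$ as an induced subgraph. Then $G$ has a tree-decomposition into maximal cliques.
\end{theorem}

This is strictly stronger than Theorem~\ref{thm:PRS}, as we check in Remark~\ref{rem:comb}.

Diestel's theorem in~\cite{DMinors} is not restricted to chordal graphs. Call a graph \emph{prime} if no clique separates two of its vertices. A tree-decomposition is a \emph{simplicial tree-decomposition into primes} if all its adhesion sets are cliques and all its bags induce prime graphs. Diestel characterised the countable graphs with such a decomposition, and Theorem~\ref{thm:main} gives a characterisation without the countability assumption. Let $G^*$ be the graph on $V(G)$ in which two distinct vertices are adjacent unless some clique of $G$, containing neither of them, separates them in $G$.

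\begin{corollary}\label{cor:primes}
A graph $G$ has a simplicial tree-decomposition into primes if and only if no induced minor of $G^*$ is $H_1$, $H_2$, or a $T$-graph for a Fodor tree or a weak Kurepa tree~$T$.
\end{corollary}

As in~\cite{PRS}, we build our tree-decompositions in $\omega$ steps, extending a partial decomposition into the components that remain. However, a single step may now add infinitely many bags within one component. In Section~\ref{sec:cover} we show that, once $H_1$ and $H_2$ are excluded, any clique can be covered in one step. In Section~\ref{sec:main} we contract $G$ to a $T$-graph and show that everything along one branch of $T$ can be covered in one step as well. It remains to decide which order trees are exhausted by $\omega$ rounds of removing a branch from each remaining piece. This is where the Fodor trees and the weak Kurepa trees appear. Theorem~\ref{thm:binary} and Corollary~\ref{cor:primes} are proved in Sections~\ref{sec:binary} and~\ref{sec:primes}.

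We use the basic properties of tree-decompositions from \cite[\S12]{Book}, and those of club and stationary sets, including Fodor's lemma, from~\cite{Jech}.

\section{Covering cliques by partial tree-decompositions}\label{sec:cover}

We identify induced subgraphs with their vertex sets. Cliques may be empty, whereas connected sets are non-empty. For $X\subseteq V(G)$, let $N(X)$ be the set of vertices outside $X$ with a neighbour in $X$, and let $N[X]=X\cup N(X)$. Two sets $A,B$ are \emph{anticomplete} if $A\cap N[B]=\emptyset$.

\subsection{Preliminaries about convex sets and accessible cliques}

A set $X\subseteq V(G)$ is \emph{convex} if it includes every induced path with both ends in $X$. Equivalently, $N(C)$ is a clique for every component $C$ of $G-X$. Intersections of convex sets are convex, and so are unions of chains of convex sets. In particular, every $X$ lies in a smallest convex set $\conv(X)$.

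The facts in the next lemma are well known. Part~\ref{b:dirac} goes back to Dirac~\cite{Dirac}, and part~\ref{b:finite} is a form of \cite[Lemma~2.1]{PRS}.

\begin{lemma}\label{lem:basic}
Let $G$ be a chordal graph.
\begin{enumerate}
\item\label{b:dirac} If $A$ and $B$ are anticomplete connected sets, then $N(A)\cap N(B)$ is a clique.
\item\label{b:ball} If $A$ is connected, then $N[A]$ is convex.
\item\label{b:trace} If a convex set $X$ meets a connected set $C$, then $X\cap C$ is connected, and every vertex of $X\cap N(C)$ has a neighbour in $X\cap C$.
\item\label{b:finite} If $K$ is a clique and $F$ is a finite connected set disjoint from $K$, then some vertex of $F$ is adjacent to all of $N(F)\cap K$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{b:dirac} Given non-adjacent vertices in $N(A)\cap N(B)$, a shortest path between them through $A$ and a shortest one through $B$ would form an induced cycle of length at least four.

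\ref{b:ball} Each component $C$ of $G-N[A]$ satisfies $N(C)\subseteq N(A)$, so $N(C)$ is a clique by~\ref{b:dirac}.

\ref{b:trace} For $x\in X\cap N[C]$ and $y\in X\cap C$, a shortest $x$--$y$ path in $C\cup\{x\}$ is induced and hence lies in $X$.

\ref{b:finite} Choose $a\in F$ with $N(a)\cap K$ maximal under inclusion, and suppose that some $s\in N(F)\cap K$ is not adjacent to $a$. Take an induced $a$--$s$ path in $F\cup\{s\}$, and let $a'$ be the neighbour of $s$ on it. For each $k\in N(a)\cap K$, both ends of the path lie in the convex set $N[k]$, so $a'$ is adjacent to $k$. This contradicts the choice of $a$.
\end{proof}

The following definitions are adapted from Diestel's notion of accessible sides~\cite{DMinors,DII}. Let $K$ be a clique and $A$ a connected set disjoint from $K$. Then $K$ is \emph{accessible from $A$} if some vertex of $A$ is adjacent to all of $N(A)\cap K$. The clique $K$ is \emph{accessible} if it is accessible from every connected set disjoint from it. A graph is \emph{tame} if it is chordal and, for all anticomplete connected sets $A$ and $B$, the clique $N(A)\cap N(B)$ is accessible from $A$.

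Suppose that a clique $K$ in a chordal graph is not accessible from $A$. By Lemma~\ref{lem:basic}\ref{b:finite}, no finite connected subset of $A$ has all of $N(A)\cap K$ in its neighbourhood. Adding one path at a time, we find finite connected sets
\begin{equation}\label{eq:An}
A_0\subseteq A_1\subseteq\dots\subseteq A\qquad\text{with}\qquad N(A_0)\cap K\subsetneq N(A_1)\cap K\subsetneq\cdots.
\end{equation}

The next lemma is the counterpart, for induced minors, of the way in which $H_1$ and $H_2$ arise in~\cite{DMinors}.

\begin{lemma}\label{lem:tame}
A chordal graph is tame if and only if it has neither $H_1$ nor $H_2$ as an induced minor.
\end{lemma}

\begin{proof}
Suppose that $H_1$ or $H_2$ is an induced minor of $G$, with branch sets $B_v$. Let $A=\bigcup_i B_{x_i}$, and let $B$ be the component of $G-N[A]$ that includes $B_q$. Then $N(B)\subseteq N(A)$. Each connected set $B_q\cup B_{s_j}$ meets both $B$ and $N(A)$, so $B_{s_j}$ meets $N(B)$. As no vertex of $B_{x_i}$ has a neighbour in $B_{s_{i+1}}$, no vertex of $A$ is adjacent to all of $N(B)$. Thus $G$ is not tame.

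Conversely, suppose that $A,B$ are anticomplete connected sets and that $K=N(A)\cap N(B)$ is not accessible from $A$. Take sets $A_n$ as in~\eqref{eq:An} and let $A'$ be their union. Pick $z_n\in K\cap N(A_{n+1})\setminus N(A_n)$, and put $Z=\{z_n:n\in\N\}$. Every vertex of $A'$ has only finitely many neighbours in $Z$. Hence the non-empty sets
\[
W_m=A'\cap N[\{z_n:n\ge m\}]
\]
decrease and have empty intersection. They are connected by Lemma~\ref{lem:basic}\ref{b:ball} and~\ref{b:trace}. We choose vertices $y_0,y_1,\dots$ in $A'$ in one of two ways.

Assume first that some $a\in A'$ has a neighbour in every $W_m$. Fix $m$ with $a\notin W_m$. Then $N(a)\cap W_m$ is a clique by Lemma~\ref{lem:basic}\ref{b:dirac}, and it meets every $W_n$. Choose the $y_i$ in this clique so that the largest index of a neighbour of $y_i$ in $Z$ increases strictly with $i$.

If there is no such $a$, pick $w_m\in W_m$ and a $w_m$--$w_{m+1}$ path in $W_m$ for every $m$. Each vertex of $A'$ has neighbours on only finitely many of these paths. So their union induces an infinite, connected, locally finite graph, which contains an induced ray $y_0y_1\dots$. Every $W_m$ contains all but finitely many $y_i$.

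In both cases, infinitely many vertices of $Z$ have a neighbour among the $y_i$. Moreover, for all $i<j$ there is an induced path from $y_i$ through $y_j$ to a vertex $z\in Z$. In the first case it is $y_iy_jz$, where $z$ is the neighbour of $y_j$ of largest index. In the second, take $z$ with a neighbour on the ray but none among $y_0,\dots,y_j$, and follow the ray from $y_i$ up to the first neighbour of $z$. For each $z'\in N(y_i)\cap Z$, both ends of this path lie in the convex set $N[z']$. Therefore $N(y_i)\cap Z\subseteq N(y_j)\cap Z$.

Discard the finitely many $y_i$ without a neighbour in $Z$. Split the remaining sequence into the maximal segments $I_0,I_1,\dots$ on which $N(y_i)\cap Z$ is constant, with values $Z_0\subsetneq Z_1\subsetneq\cdots$. Pick $s_0\in Z_0$, and $s_j\in Z_j\setminus Z_{j-1}$ for $j\ge1$. The sets $B$, $I_i$ and $\{s_j\}$ are the branch sets of an induced minor $H_2$ in the first case, and $H_1$ in the second.
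\end{proof}

\begin{lemma}\label{lem:access}
Let $G$ be tame.
\begin{enumerate}
\item\label{a:ideal} Subsets of accessible cliques are accessible. If the union of two accessible cliques is a clique, then it is accessible.
\item\label{a:sep} If $A$ is connected and $C$ is a component of $G-N[A]$, then $N(C)$ is an accessible clique.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{a:ideal} Let $K$ be accessible, let $K'\subseteq K$, and let $A$ be a connected set disjoint from $K'$. If $A$ meets $K$, then any vertex of $A\cap K$ is adjacent to all of $K'$. Otherwise we use that $K$ is accessible from $A$. For the second assertion, let $A$ be connected and disjoint from a clique $K_1\cup K_2$, and let $a_i\in A$ be adjacent to all of $N(A)\cap K_i$. Apply Lemma~\ref{lem:basic}\ref{b:finite} to an $a_1$--$a_2$ path in $A$.

\ref{a:sep} The set $S=N(C)\subseteq N(A)$ is a clique by Lemma~\ref{lem:basic}\ref{b:dirac}. Two distinct components of $G-S$ have neighbourhood $S$, namely $C$ and the one that includes $A$. Every connected set $F$ disjoint from $S$ is anticomplete to one of these two. By tameness, $S$ is accessible from $F$.
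\end{proof}

All our limit arguments rest on the following lemma. Its proof develops the idea in the last paragraph of the proof of \cite[Theorem~3.1]{PRS}.

\begin{lemma}[Limit Lemma]\label{lem:limit}
Let $G$ be tame, and let $C_0\supseteq C_1\supseteq\cdots$ be connected sets whose neighbourhoods are cliques. Suppose that some connected set $A$ meets every $N[C_n]$ but does not meet $\bigcap_n N[C_n]$. Then $\bigcap_n C_n=\emptyset$.
\end{lemma}

\begin{proof}
Suppose that $\bigcap_n C_n$ has a component $D$. Since $N[D]\subseteq\bigcap_n N[C_n]$, the sets $A$ and $D$ are anticomplete. For all large $n$ we have $A\not\subseteq C_n$, and so the connected set $A$ meets the clique $N(C_n)$. Each vertex of $N(D)$ also lies in $N(C_n)$ for all large $n$. Hence $N(D)\subseteq N(A)$, and by tameness some $a\in A$ is adjacent to all of $N(D)$.

For every $n$ we have $D\subsetneq C_n$, because $A$ meets $N[C_n]$ but not $N[D]$. As $C_n$ is connected, it meets $N(D)$. Thus $a\in N[C_n]$ for every $n$, a contradiction.
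\end{proof}

\subsection{Coverable sets}

A \emph{partial decomposition} of $G$ with \emph{domain} $Y\subseteq V(G)$ is a tree-decomposition of $G[Y]$ into cliques such that, for every component $C$ of $G-Y$, the set $N(C)$ is included in a bag and is accessible in $G$. Thus domains are convex. A single empty bag is a partial decomposition. An \emph{extension} of a partial decomposition is a partial decomposition obtained by enlarging its tree and keeping the bags at the old nodes.

The union of a sequence of successive extensions is a tree-decomposition into cliques of the graph induced by the union of their domains. It need not be a partial decomposition, because new components can arise in the limit.

Call $X\subseteq V(G)$ \emph{coverable} if every partial decomposition of $G$ has an extension whose domain includes $X$. Subsets and finite unions of coverable sets are coverable. If $X$ is coverable then so is $\conv(X)$, since domains are convex. Coverable sets will play the role that dispersed sets have in Jung's criterion for normal spanning trees~\cite{Jung}.

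\begin{lemma}\label{lem:local}
Let $G$ be a graph and $X\subseteq V(G)$.
\begin{enumerate}
\item\label{l:glue} Let $\cD$ be a partial decomposition with domain $Y$ such that $X\cap C$ is coverable for every component $C$ of $G-Y$. Then $\cD$ has an extension whose domain includes $X$ and meets only those components of $G-Y$ that meet $X$.
\item\label{l:comp} If $Z$ is coverable and $X\cap C$ is coverable for every component $C$ of $G-Z$, then $X$ is coverable.
\item\label{l:vanish} If $C_0\supseteq C_1\supseteq\cdots$ are vertex sets with empty intersection and all the sets $X_n=(X\setminus C_n)\cup N(C_n)$ are coverable, then $X$ is coverable.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{l:glue} For every component $C$ of $G-Y$ that meets $X$, do the following. Fix a node $x_C$ of $\cD$ whose bag includes $N(C)$, and an extension $\cD_C$ of $\cD$ whose domain $Y_C$ includes $X\cap C$. Take a new copy of the tree of $\cD_C$, intersect its bags with $N[C]$, and join the copy of $x_C$ to $x_C$.

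The result is a tree-decomposition into cliques of the graph induced by $Y'=Y\cup\bigcup_C(Y_C\cap C)$. A component $C'$ of $G-Y'$ is either a component of $G-Y$ that avoids $X$, or a component of $G-Y_C$ inside one of the sets $C$ above. In the second case $N(C')$ is accessible and lies in a bag of $\cD_C$. As it also lies in $N[C]$, it lies in one of the new bags.

\ref{l:comp} Extend a given partial decomposition so that its domain includes $Z$, and apply~\ref{l:glue}.

\ref{l:vanish} Extend a given partial decomposition to one, $\cD_0$, whose domain $Y_0$ includes $X_0$. Suppose that $\cD_n$ has domain $Y_n\supseteq X_n$. Since $N(C_n)\subseteq Y_n$, each component of $G-Y_n$ lies in $C_n$ or avoids $C_n$. Also $X_{n+1}\setminus Y_n\subseteq C_n$, because $N(C_{n+1})\subseteq N[C_n]$. So~\ref{l:glue} gives an extension $\cD_{n+1}$ whose domain $Y_{n+1}$ satisfies $X_{n+1}\subseteq Y_{n+1}\subseteq Y_n\cup C_n$.

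The set $Y=\bigcup_nY_n$ includes $X$. Given $v\notin Y$, choose $n$ with $v\notin C_n$. The component of $G-Y_n$ containing $v$ avoids $C_n\supseteq Y\setminus Y_n$, so it is a component of $G-Y$. Hence the union of the $\cD_n$ is a partial decomposition.
\end{proof}

\begin{lemma}[Covering Lemma]\label{lem:cover}
In a tame graph, every clique is coverable.
\end{lemma}

\begin{proof}
We first treat an accessible clique $K$. Suppose that $\cD_0$ is a partial decomposition none of whose extensions has $K$ in its domain. We construct successive extensions $\cD_n$, with domains $Y_n$. Let $C_n$ denote the component of $G-Y_n$ that includes $K\setminus Y_n$, and note that $K\subseteq N[C_n]$. We shall also find vertices $s_n$ with
\begin{equation}\label{eq:sn}
s_n\in N(C_n)\setminus N[C_{n+1}]\qquad\text{and}\qquad N(C_{n+1})\subseteq N(s_n).
\end{equation}

Given $\cD_n$, write $S=N(C_n)$. By Lemma~\ref{lem:access}\ref{a:ideal}, any accessible clique $Q$ with $S\subseteq Q\subseteq N[C_n]$ yields an extension of $\cD_n$: attach $Q$ as a new bag next to a bag that includes $S$. Hence $S\cup K$ is not a clique, as otherwise we could take $Q=S\cup K$. Let $Z$ be the set of vertices of $C_n$ that are adjacent to all of $S$. Then $K$ meets some component $D$ of $C_n-Z$.

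Since $S$ is accessible from $D$ and $D$ avoids $Z$, there is a vertex $s_n\in S\setminus N(D)$. Now $N(D)\subseteq(S\setminus\{s_n\})\cup Z\subseteq N(s_n)$, so $D$ is a component of $G-N[s_n]$. By Lemma~\ref{lem:access}\ref{a:sep}, $N(D)$ is an accessible clique. As $N(D)\subseteq S\cup Z$, the set $Q=S\cup N(D)$ is a clique, and it is accessible by Lemma~\ref{lem:access}\ref{a:ideal}. Let $\cD_{n+1}$ be obtained by attaching $Q$. Then $C_{n+1}=D$, and~\eqref{eq:sn} holds.

By~\eqref{eq:sn}, the set $A=\{s_n:n\in\N\}$ is connected, is disjoint from $K$, and satisfies the hypothesis of Lemma~\ref{lem:limit}. Thus $\bigcap_nC_n=\emptyset$. Every vertex of $K$ therefore lies in some $N(C_{n+1})$, and so $K\subseteq N(A)$. As $K$ is accessible, some $s_n$ is adjacent to all of $K$. But $K$ meets $C_{n+1}$, contrary to~\eqref{eq:sn}. This proves that accessible cliques are coverable.

Now let $K$ be a clique that is not accessible, and take sets $A_n$ as in~\eqref{eq:An}. Let $C_n$ be the component of $G-N[A_n]$ that includes the non-empty clique $K\setminus N(A_n)$. These components decrease. The set $N[C_n]$ avoids $A_n$, and it meets $A_{n+1}$ because $A_{n+1}$ has a neighbour in $K\setminus N(A_n)$. Lemma~\ref{lem:limit}, applied to $\bigcup_nA_n$, gives $\bigcap_nC_n=\emptyset$. Finally, $K\setminus C_n\subseteq N(C_n)$, and $N(C_n)$ is accessible by Lemma~\ref{lem:access}\ref{a:sep}, hence coverable. So $K$ is coverable by Lemma~\ref{lem:local}\ref{l:vanish}.
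\end{proof}

\section{Tree-decompositions into cliques}\label{sec:main}

This section contains the proof of Theorem~\ref{thm:main}. We begin with the necessity of its condition~\ref{m:minors}. Subsection~\ref{sub:trees} then deals with order trees alone, and Subsection~\ref{sub:proof} constructs the tree-decompositions.

For a node $t$ of an order tree $T$, write $\down t=\{s:s\le t\}$, $\pred t=\{s:s<t\}$ and $\up t=\{s:s\ge t\}$. A \emph{subtree} of $T$ is a non-empty down-closed subset. An \emph{interval} is a non-empty chain that contains every node lying between two of its nodes. We call $T$ \emph{shallow} if it has a partition into intervals such that every $\down t$ meets only finitely many of them, and we call such a partition a \emph{witness}. Closely related partitions occur in the topological study of trees; see Nyikos~\cite{Nyikos}.

To keep the two kinds of trees apart, we write tree-decompositions as $(\Gamma,\cV)$, with bags $V_x$ for $x\in\Gamma$. For a connected set $A$, the nodes whose bags meet $A$ span a connected subgraph $\Gamma_A$ of $\Gamma$. We write $\Gamma_v$ for $\Gamma_{\{v\}}$.

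\begin{lemma}\label{lem:notshallow}
Fodor trees and weak Kurepa trees are not shallow.
\end{lemma}

\begin{proof}
Let $T$ be such a tree, of size $\kappa$, and suppose that it has a witness $\cP$.

Let $T$ be a Fodor tree. For each $\alpha\in S$ such that $t_\alpha$ is not the root, some $I_\alpha\in\cP$ contains a final segment of $\pred{t_\alpha}$. By~\ref{F1}, $I_\alpha$ contains a node $t_\beta$ with $\beta<\alpha$. By Fodor's lemma, the same $\beta$, and hence the same interval, occurs for stationarily many $\alpha$. A branch that includes this interval violates~\ref{F2}.

Let $T$ be a weak Kurepa tree, and let $b$ be a branch of order type $\kappa$. Every countable subset of $b$ is bounded in $b$, so $b$ meets only finitely many members of $\cP$. One of them contains a final segment of $b$, and $b$ is its down-closure. So there are at most $|\cP|\le\kappa$ such branches, a contradiction.
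\end{proof}

\begin{lemma}\label{lem:Tgraph}
Let $H$ be a $T$-graph.
\begin{enumerate}
\item\label{t:minor} Let a subtree of $T$ be partitioned into intervals, and let $W$ be the set of their least nodes, ordered as in $T$. Then $H$ has a $W$-graph as an induced minor.
\item\label{t:shallow} If $H$ has a tree-decomposition in which every bag is a union of finitely many cliques, then $T$ is shallow.
\end{enumerate}
\end{lemma}

\begin{proof}
If $s<t$, then $t$ has a neighbour $s'$ with $s\le s'<t$, and by repeating this step we reach $s$ after finitely many steps. So all intervals and all sets $\up t$ are connected in $H$.

\ref{t:minor} Use the intervals as branch sets. If an edge joins two of them, then both their least nodes lie weakly below its upper end, and so they are comparable. Now let $w<w'$ in $W$. Then $w'$ has a neighbour $s$ with $w\le s<w'$. Let $w''$ be the least node of the interval containing $s$. We cannot have $w''<w$, since $w$ would then lie in that interval without being its least node. So $w\le w''<w'$, and $w''$ is adjacent to $w'$ in the minor.

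\ref{t:shallow} Let $(\Gamma,\cV)$ be such a decomposition, and fix a root of $\Gamma$. For $t\in T$, let $e(t)$ be the node of $\Gamma_{\up t}$ closest to the root. If $s\le t$, then $e(s)$ lies on the path from the root to $e(t)$. Consequently every $\down t$ meets only finitely many fibres of $e$, and each fibre contains all nodes lying between two of its nodes.

Cliques of $H$ are chains of $T$, so each bag $V_x$ lies in the union of finitely many branches $b_1,\dots,b_k$. Every node of $e^{-1}(x)$ lies weakly below a node of $V_x$, and hence in one of these branches. The non-empty sets $e^{-1}(x)\cap b_i\setminus\bigcup_{j<i}b_j$ partition $e^{-1}(x)$ into finitely many intervals. Taken over all $x$, they form a witness.
\end{proof}

\begin{lemma}\label{lem:necessity}
Every graph with a tree-decomposition into cliques satisfies condition~\ref{m:minors} of Theorem~\ref{thm:main}.
\end{lemma}

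\begin{proof}
Let $(\Gamma,\cV)$ be a tree-decomposition of $G$ into cliques. It is well known that $G$ is then chordal. If $A,B$ are anticomplete connected sets, then $\Gamma_A$ and $\Gamma_B$ are disjoint. Let $x$ be the node of $\Gamma_A$ closest to $\Gamma_B$. For $v\in N(A)\cap N(B)$, the tree $\Gamma_v$ meets both $\Gamma_A$ and $\Gamma_B$, so it contains $x$. Thus any vertex of $A\cap V_x$ is adjacent to all of $N(A)\cap N(B)$. So $G$ is tame, and Lemma~\ref{lem:tame} rules out $H_1$ and $H_2$.

If $H$ is an induced minor of $G$ with branch sets $B_v$, then the sets $\{v:B_v\cap V_x\ne\emptyset\}$ are the bags of a tree-decomposition of $H$ into cliques. So Lemmas~\ref{lem:Tgraph}\ref{t:shallow} and~\ref{lem:notshallow} rule out the remaining obstructions.
\end{proof}

\subsection{Obstructions for order trees}\label{sub:trees}

We now prove a converse of Lemma~\ref{lem:notshallow}. The singular case uses the bookkeeping familiar from proofs of Shelah's singular compactness theorem~\cite{Shelah,Hodges}, which has been applied to graphs in~\cite{BCKR,Pitz}. The stationary set in the regular case is akin to the invariant of Ishiu and Moore~\cite{IM} for linear orders.

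\begin{theorem}\label{thm:trees}
If an order tree is not shallow, then one of its subtrees has a partition into intervals whose least nodes form a Fodor tree or a weak Kurepa tree.
\end{theorem}

\begin{proof}
Among the subtrees that are not shallow, choose one that can be covered by the least possible number $\kappa$ of chains, and call it $T$. From now on we work in $T$. Every non-empty union of fewer than $\kappa$ branches is then shallow.

Given a sequence $(b_\xi)_{\xi<\kappa}$ of branches covering $T$, put
\[
X_\alpha=\bigcup_{\xi<\alpha}b_\xi\qquad\text{and}\qquad I_\xi=b_\xi\setminus X_\xi .
\]
The non-empty sets $I_\xi$ partition $T$ into intervals. Let $W$ be the set of their least nodes. If $t\in I_\xi$, then $\down t$ meets only intervals $I_\eta$ with $\eta\le\xi$. Since $T$ is not shallow, it follows that $\kappa$ is uncountable.

Call a subtree $X$ \emph{closed} if, for every $t\in T$, the chain $\down t\cap X$ has an upper bound in $X$. We shall use the following observation repeatedly.
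\begin{enumerate}[label={$(*)$}]
\item\label{star} Let $X$ be a subtree and $t\notin X$. If $\down t\cap X\subseteq b\subseteq X$ for some branch $b$ of $T$, then $\down t\cap X$ has an upper bound in $X$.
\end{enumerate}
Indeed, $\down t\cap X$ is down-closed and is not a maximal chain, so it is a proper initial segment of $b$.

\begin{claim}\label{cl:chain}
$T$ is not the union of a continuous increasing sequence $(Y_i)_{i<\mu}$ of closed shallow subtrees, where $\mu$ is a limit ordinal.
\end{claim}

\begin{claimproof}
Suppose that it is. Take a witness for $Y_0$ and, for each $i$, the non-empty sets $I\setminus Y_i$ with $I$ in a fixed witness for $Y_{i+1}$. By continuity these sets partition $T$ into intervals. We show that they form a witness for $T$, which is a contradiction.

Let $t\in T$. For each $i$, the chain $\down t\cap Y_i$ is bounded in $Y_i$, so it meets only finitely many members of any witness for $Y_i$. It thus suffices to show that $\down t$ meets only finitely many sets $Y_{i+1}\setminus Y_i$. Suppose that it meets those with indices $i_0<i_1<\cdots$, and let $j=\sup_ni_n$. Then $j<\mu$, as $t$ lies in some $Y_i$ but in no $Y_{i_n}$. An upper bound of $\down t\cap Y_j$ in $Y_j$ lies in some $Y_{i_n}$, by continuity. Then $\down t\cap Y_j\subseteq Y_{i_n}$, contrary to the choice of $i_n$.
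\end{claimproof}

\begin{claim}\label{cl:regular}
The cardinal $\kappa$ is regular.
\end{claim}

\begin{claimproof}
Suppose that $\mu=\cf(\kappa)<\kappa$. Let $(\kappa_i)_{i<\mu}$ be a continuous, strictly increasing sequence of cardinals with $\kappa_0\ge\mu$ and supremum $\kappa$. By recursion on $n\in\N$ we define, for all $i<\mu$, non-empty sets $\cF_i^n$ of at most $\kappa_i$ branches. Start with $\cF_i^0=\{b_\xi:\xi<\kappa_i\}$. Once the sets $\cF_i^n$ are defined, fix enumerations $\cF_i^n=\{b(i,n,\xi):\xi<\kappa_i\}$, allowing repetitions, and witnesses $\cP_i^n$ for the subtrees $Y_i^n=\bigcup\cF_i^n$. Let $\cF_i^{n+1}$ consist of
\begin{enumerate}[label={\normalfont(\alph*)}]
\item\label{s:a} the branches $b(j,n,\xi)$ with $j<\mu$ and $\xi<\min(\kappa_i,\kappa_j)$, and
\item\label{s:b} for each $m\le n$ and each $I\in\cP_{i+1}^m$ that meets $Y_i^n$, one branch of $T$ including $I$.
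\end{enumerate}
A chain meets only countably many members of a witness: among its first nodes in these members, each has only finitely many predecessors. Hence $|\cF_i^{n+1}|\le\kappa_i$.

Put $Y_i=\bigcup_nY_i^n$. These subtrees cover $T$. They are shallow, as $Y_i$ is a union of at most $\kappa_i$ branches. By~\ref{s:a} we have $\cF_j^n\subseteq\cF_i^{n+1}$ for $j\le i$, so the $Y_i$ increase. If $j$ is a limit and $\xi<\kappa_j$, then $\xi<\kappa_i$ for some $i<j$, and $b(j,n,\xi)\in\cF_i^{n+1}$. So the sequence is continuous. We obtain a contradiction to Claim~\ref{cl:chain} by showing that every $Y_i$ is closed.

First let $t\in Y_{i+1}\setminus Y_i$, say $t\in Y_{i+1}^m$. As $\down t$ meets only finitely many members of $\cP_{i+1}^m$, one of them, $I$, contains a final segment of $\down t\cap Y_i$. This $I$ meets $Y_i^n$ for some $n\ge m$. By~\ref{s:b}, some branch $b\subseteq Y_i$ includes $I$, and hence includes $\down t\cap Y_i$. By~\ref{star}, the chain $\down t\cap Y_i$ has an upper bound in $Y_i$.

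Now let $t\in T$ be arbitrary. Let $j\ge i$ be least such that $\down t\cap Y_i$ has an upper bound $u\in Y_j$, and suppose that $j>i$. By continuity, $j=k+1$ for some $k\ge i$, and $u\notin Y_k$. By the previous paragraph, $\down u\cap Y_k$ has an upper bound in $Y_k$. This also bounds $\down t\cap Y_i$, contrary to the choice of $j$.
\end{claimproof}

Call a branch \emph{long} if it is included in no $X_\alpha$ with $\alpha<\kappa$. The tree $W$ has at most one node in each $I_\xi$, and the indices $\xi$ increase strictly along its chains. So $W$ has size and height at most $\kappa$. A long branch $b$ meets $I_\xi$ for unboundedly many $\xi$, and it contains the least node of each $I_\xi$ that it meets. Hence $b\cap W$ is a branch of $W$ of order type $\kappa$. It is cofinal in $b$, and so it determines $b$. If there are more than $\kappa$ long branches, then $W$ is a weak Kurepa tree and we are done.

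Otherwise, replace $(b_\xi)_{\xi<\kappa}$ by a sequence of length $\kappa$ that lists all the old $b_\xi$ and all the long branches. Let $X_\alpha$, $I_\xi$ and $W$ now refer to the new sequence. A branch that was not long is covered by fewer than $\kappa$ of the old branches. As $\kappa$ is regular, we have thus arranged that
\begin{equation}\label{eq:nolong}
\text{every branch of $T$ is included in some $X_\alpha$ with $\alpha<\kappa$.}
\end{equation}
We show that $W$ is a Fodor tree.

Let $S$ be the set of all $\alpha$ with $0<\alpha<\kappa$ for which $X_\alpha$ is not closed. Then $S$ is stationary, since otherwise the $X_\alpha$ along a club would contradict Claim~\ref{cl:chain}. For $\alpha\in S$, choose $t$ such that $\down t\cap X_\alpha$ has no upper bound in $X_\alpha$, and let $u_\alpha$ be the least node of $\down t\setminus X_\alpha$. Then $\pred{u_\alpha}=\down t\cap X_\alpha$, and by~\ref{star},
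\begin{equation}\label{eq:escape}
\text{no branch $b$ of $T$ satisfies $\pred{u_\alpha}\subseteq b\subseteq X_\alpha$.}
\end{equation}
The interval $I_\xi$ containing $u_\alpha$ has $\xi\ge\alpha$, so it avoids $\pred{u_\alpha}$. Thus $u_\alpha\in W$. Moreover, $W\cap\pred{u_\alpha}$ is cofinal in $\pred{u_\alpha}$. For otherwise a final segment of $\pred{u_\alpha}$ would lie in a single $I_\xi$ with $\xi<\alpha$, and $b_\xi$ would violate~\eqref{eq:escape}.

Let $c$ be a branch of $W$, and extend it to a branch $b$ of $T$. If $W\cap\pred{u_\alpha}\subseteq c$, then $\pred{u_\alpha}\subseteq b$, and so $b\not\subseteq X_\alpha$ by~\eqref{eq:escape}. By~\eqref{eq:nolong} this happens for fewer than $\kappa$ many $\alpha\in S$. This will give~\ref{F2}.

It remains to enumerate $W$. After intersecting $S$ with a club, we have $u_\beta\in X_\alpha$ for all $\beta<\alpha$ in $S$, so the $u_\alpha$ are distinct. Next delete from $S$ those elements that are not limits of elements of $S$; they form a non-stationary set of size $\kappa$. Now both $\kappa\setminus S$ and $W\setminus\{u_\alpha:\alpha\in S\}$ have size $\kappa$. So there is an injective enumeration $W=\{t_\alpha:\alpha<\kappa\}$ with $t_\alpha=u_\alpha$ for $\alpha\in S$. The sets $W\cap X_\alpha$ have size less than $\kappa$ and increase continuously. Hence $W\cap X_\alpha\subseteq\{t_\beta:\beta<\alpha\}$ for all $\alpha$ in some club. The intersection of $S$ with this club satisfies~\ref{F1} and~\ref{F2}.
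\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sub:proof}

We link graphs to order trees by a version of the normal partition trees of Brochet and Diestel~\cite{BD} in which all separators are cliques.

\begin{lemma}\label{lem:partition}
Let $G$ be connected and tame. Then there are an order tree $T$ and a partition $(P_t)_{t\in T}$ of $V(G)$ into connected coverable sets such that
\begin{enumerate}
\item\label{p:sides} each set $C_t=\bigcup_{u\ge t}P_u$ is connected, and $N(C_t)$ is a clique included in $\bigcup_{s<t}P_s$;
\item\label{p:minor} contracting the sets $P_t$ yields a $T$-graph.
\end{enumerate}
\end{lemma}

\begin{proof}
We define a continuous increasing sequence of convex sets $U_\alpha$, starting with $U_0=\emptyset$ and stopping when $U_\alpha=V(G)$. For each component $C$ of $G-U_\alpha$, pick $v\in C$ and put
\[
Q_C=\conv(N(C)\cup\{v\})\qquad\text{and}\qquad P_C=Q_C\cap C.
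\]
Since $N(C)$ is a clique, $P_C$ is coverable by Lemma~\ref{lem:cover}. By Lemma~\ref{lem:basic}\ref{b:trace}, $P_C$ is connected and $N(C)\subseteq N(P_C)$. Let $U_{\alpha+1}$ be the union of $U_\alpha$ and all these sets $P_C$. A component of $C-P_C$ avoids $Q_C$ and has its neighbourhood in $N(C)\cup P_C\subseteq Q_C$. So it is a component of $G-Q_C$, and its neighbourhood is a clique. Hence $U_{\alpha+1}$ is convex.

Let $T$ be the set of all components of all the graphs $G-U_\alpha$, ordered by reverse inclusion. A component of $G-U_\alpha$ is properly included in exactly one component of $G-U_\beta$ for each $\beta<\alpha$. So $T$ is an order tree, and its level $\alpha$ consists of the components of $G-U_\alpha$. For a node $t=C$, put $P_t=P_C$. These sets partition $V(G)$, and $C_t=C$.

Let $t$ be on level $\alpha$. A vertex of $N(C_t)$ lies in $P_s$ for some $s$ on a level $\beta<\alpha$. Then $C_s$ must be the component of $G-U_\beta$ that includes $C_t$, so $s<t$. This proves~\ref{p:sides}. It also shows that edges of $G$ only join parts with comparable indices. Finally, if $s<t$, then the connected set $C_s\supsetneq C_t$ meets $N(C_t)\subseteq N(P_t)$. It does so in a part $P_{s'}$ with $s\le s'<t$, which proves~\ref{p:minor}.
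\end{proof}

\begin{lemma}\label{lem:build}
Let $G$ and $T$ be as in Lemma~\ref{lem:partition}. If $T$ is shallow, then $G$ has a tree-decomposition into cliques.
\end{lemma}

\begin{proof}
For $R\subseteq T$, write $P(R)=\bigcup_{t\in R}P_t$.

\begin{claim}\label{cl:branch}
For every down-closed chain $R$ of $T$, the set $P(R)$ is coverable.
\end{claim}

\begin{claimproof}
We use induction on the order type of $R$. The empty case is trivial. If $R$ has a largest node $t$, then $P(R)$ is the union of the coverable sets $P(\pred t)$ and $P_t$. So let $R$ have limit order type, and suppose that $P(R)$ is not coverable.

Let $Z=\bigcap_{t\in R}C_t$, and let $K$ be the set of vertices that lie in $N(C_t)$ for all sufficiently large $t\in R$. Then $K$ is a clique, $\bigcap_{t\in R}N[C_t]=K\cup Z$, and $N(Z)\subseteq K$. By Lemmas~\ref{lem:cover} and~\ref{lem:local}\ref{l:comp}, there is a component $C$ of $G-K$ such that $C\cap P(R)$ is not coverable. By the induction hypothesis, $C$ meets $C_t$ for every $t\in R$. Also, $C$ avoids $N(Z)$ and meets $P(R)$, which is disjoint from $Z$. So $C$ avoids $K\cup Z$. Hence every finite subset of $C$ avoids $N[C_t]$ for all sufficiently large $t\in R$.

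We can therefore choose finite connected sets $A_0\subseteq A_1\subseteq\dots\subseteq C$ and nodes $t_0<t_1<\cdots$ in $R$ such that $A_n$ avoids $N[C_{t_n}]$ while $A_{n+1}$ meets $C_{t_n}$. Lemma~\ref{lem:limit}, applied to $\bigcup_nA_n$, gives $\bigcap_nC_{t_n}=\emptyset$. The set $(P(R)\setminus C_{t_n})\cup N(C_{t_n})$ equals $P(\pred{t_n})$, which is coverable by the induction hypothesis. So $P(R)$ is coverable by Lemma~\ref{lem:local}\ref{l:vanish}, a contradiction.
\end{claimproof}

Fix a witness for $T$, and let $T_n$ be the set of nodes $t$ for which $\down t$ meets at most $n$ of its intervals. The sets $T_n$ are down-closed and cover $T$, and $T_0=\emptyset$. We show by induction that every $P(T_n)$ is coverable.

By Lemma~\ref{lem:partition}\ref{p:sides}, the components of $G-P(T_n)$ are the sets $C_r$ with $r$ minimal in $T\setminus T_n$. Fix such an $r$, and let $I$ be the interval containing it. If $r\le t\in T_{n+1}$, then $\down t$ and $\down r$ meet the same $n+1$ intervals. So the interval containing $t$ meets $\down r$, and hence it is $I$. Thus $P(T_{n+1})\cap C_r\subseteq P(I)$, which is coverable by Claim~\ref{cl:branch} applied to the down-closure of $I$. By Lemma~\ref{lem:local}\ref{l:comp}, $P(T_{n+1})$ is coverable.

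Starting from a single empty bag, choose successive extensions whose domains include $P(T_1),P(T_2),\dots$. Their union is a tree-decomposition of $G$ into cliques.
\end{proof}

The passage to maximal cliques needs only contractions in the decomposition tree. When we contract edges of that tree, each new node receives the union of the bags of the nodes that it replaces. For countable graphs, compare~\cite{DRep}.

\begin{lemma}\label{lem:maximal}
Every graph with a tree-decomposition into cliques has one into distinct maximal cliques.
\end{lemma}

\begin{proof}
Let $(\Gamma,\cV)$ be a tree-decomposition into cliques. After contracting all edges whose ends have equal bags, adjacent nodes have distinct bags. Define a map $p\colon V(\Gamma)\to V(\Gamma)$ as follows. If $V_x$ is a maximal clique, let $p(x)=x$. Otherwise choose a vertex $v\notin V_x$ adjacent to all of $V_x$, and let $p(x)$ be the neighbour of $x$ on the path from $x$ to $\Gamma_v$. For each $u\in V_x$, the tree $\Gamma_u$ contains $x$ and meets $\Gamma_v$, so it contains $p(x)$. Thus $V_x\subsetneq V_{p(x)}$ in this case.

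The set $K(x)=\bigcup_nV_{p^n(x)}$ is a clique including $V_x$, and $K(x)=K(p(x))$. So if we contract all edges of the form $x\,p(x)$, the bag of the node that replaces $x$ is $K(x)$. If the sequence $x,p(x),p^2(x),\dots$ is eventually constant, then $K(x)$ is a maximal clique. If not, then the sequence is a ray with strictly increasing bags. Suppose in this case that some $v\notin K(x)$ is adjacent to all of $K(x)$. Then $\Gamma_v$ avoids the ray. Let $y$ be the node of the ray closest to $\Gamma_v$. For each $u\in K(x)$, the tree $\Gamma_u$ meets both the ray and $\Gamma_v$, so it contains $y$. This gives $K(x)\subseteq V_y$, which is impossible.

So all the new bags are maximal cliques. If two of them are equal, then so are all the bags between them. Contracting once more the edges whose ends have equal bags therefore makes the bags distinct.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
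Conditions~\ref{m:max} and~\ref{m:cliques} are equivalent by Lemma~\ref{lem:maximal}, and they imply~\ref{m:minors} by Lemma~\ref{lem:necessity}.

Assume~\ref{m:minors}. Tree-decompositions of the components of $G$ can be joined to one of $G$, so we may assume that $G$ is connected. By Lemma~\ref{lem:tame}, $G$ is tame. Take $T$ from Lemma~\ref{lem:partition}, so that $G$ has a $T$-graph as an induced minor. If $T$ were not shallow, then by Theorem~\ref{thm:trees} and Lemma~\ref{lem:Tgraph}\ref{t:minor} this $T$-graph would have a $W$-graph as an induced minor, for a Fodor tree or a weak Kurepa tree $W$. That graph would be an induced minor of $G$ too, contrary to~\ref{m:minors}. So $T$ is shallow, and Lemma~\ref{lem:build} gives~\ref{m:cliques}.
\end{proof}

\begin{remark}\label{rem:finite}
Let $\cH$ be the countably infinite complete graph with one edge deleted. The hard direction of \cite[Theorem~1.3]{PRS} says that a chordal graph $G$ with a normal spanning tree and no induced $\cH$ minor has a tree-decomposition into finite cliques. It can be recovered as follows.

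Both $H_1$ and $H_2$ contract to $\cH$. The normal spanning tree yields a tree-decomposition with finite bags, and every induced minor of $G$ inherits one. By Lemmas~\ref{lem:Tgraph}\ref{t:shallow} and~\ref{lem:notshallow}, $G$ therefore satisfies condition~\ref{m:minors} of Theorem~\ref{thm:main}, so it has a tree-decomposition into distinct maximal cliques. The bags are countable, being chains in the normal spanning tree. The adhesion sets are finite, since two distinct maximal cliques with infinite intersection contain an induced $\cH$. Now enumerate each infinite bag, replace it by a ray of its finite initial segments, and reattach each old edge at segments that include its adhesion set.
\end{remark}

\section{A sufficient condition with countable obstructions}\label{sec:binary}

Theorem~\ref{thm:binary} rests on the fact that a convex set can only fail to be coverable if it does so near many of its vertices. For $X\subseteq V(G)$, put
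\[
X'=\{u\in X: N[u]\cap X\text{ is not coverable}\}.
\]

\begin{lemma}\label{lem:derivative}
Let $X$ be a convex set in a tame graph $G$. If $X'$ is coverable, then so is $X$.
\end{lemma}

\begin{proof}
Extend a given partial decomposition to one, $\cD_0$, whose domain $Y_0$ includes $X'$. We construct successive extensions $\cD_n$ with domains $Y_n$. Call a component of $G-Y_n$ \emph{active} if it meets $X$.

Given $\cD_n$, choose for each active component $C$ of $G-Y_n$ a finite connected set $A(n,C)\subseteq X\setminus Y_0$ that meets $C$. If $n>0$, we require that it includes $A(n-1,C^-)$, where $C^-$ is the component of $G-Y_{n-1}$ including $C$. This is possible because, by Lemma~\ref{lem:basic}\ref{b:trace}, $X$ meets each active component of $G-Y_0$ in a connected set. As $A(n,C)$ is finite and avoids $X'$, the set $N[A(n,C)]\cap X\cap C$ is coverable. By Lemma~\ref{lem:local}\ref{l:glue}, there is an extension $\cD_{n+1}$ whose domain includes all these sets and avoids the inactive components of $G-Y_n$.

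If $D\subseteq C$ is an active component of $G-Y_{n+1}$, then $A(n,C)$ is anticomplete to $X\cap D$. Since $X\cap N[D]\subseteq N[X\cap D]$ by Lemma~\ref{lem:basic}\ref{b:trace}, it follows that
\begin{equation}\label{eq:away}
A(n,C)\cap N[D]=\emptyset.
\end{equation}

Let $Y=\bigcup_nY_n$ and $v\notin Y$, and let $C_n$ be the component of $G-Y_n$ containing $v$. Suppose that all $C_n$ are active. Then the connected set $\bigcup_nA(n,C_n)$ meets every $C_n$, and by~\eqref{eq:away} it avoids $\bigcap_nN[C_n]$. As $v\in\bigcap_nC_n$, this contradicts Lemma~\ref{lem:limit}. So some $C_n$ is inactive. Then $v\notin X$, and $C_n$ is a component of $G-Y$. Hence the union of the $\cD_n$ is a partial decomposition whose domain includes $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:binary}]
By Lemma~\ref{lem:tame}, $G$ is tame. By Lemma~\ref{lem:maximal}, it suffices to show that $V(G)$ is coverable. Suppose that it is not. For $\sigma\in2^{<\omega}$ we choose vertices $u_\sigma$ and cliques $S_\sigma$ such that the sets $X_\sigma=\bigcap_{\tau\le\sigma}N[u_\tau]$ are not coverable. These sets are convex by Lemma~\ref{lem:basic}\ref{b:ball}.

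Lemma~\ref{lem:derivative}, applied to $V(G)$, provides $u_\emptyset$. Suppose that $u_\tau$ has been chosen for $\tau\le\sigma$, and $S_\tau$ for $\tau<\sigma$. By Lemma~\ref{lem:derivative}, $X_\sigma'$ is not coverable. By Lemma~\ref{lem:cover}, it is not a union of finitely many cliques. So we find distinct non-adjacent vertices
\[
u_{\sigma0},u_{\sigma1}\in X_\sigma'\setminus\bigcup_{\tau<\sigma}S_\tau .
\]
Then $X_{\sigma0}$ and $X_{\sigma1}$ are not coverable. Let $S_\sigma$ be the neighbourhood of the component of $G-N[u_{\sigma0}]$ containing $u_{\sigma1}$. This is a clique, and $u_{\sigma0}$ and $u_{\sigma1}$ lie in different components of $G-S_\sigma$.

For $i\in\{0,1\}$ and $\rho\ge\sigma i$ we have $u_\rho\in N[u_{\sigma i}]\setminus S_\sigma$, so $u_\rho$ lies in the same component of $G-S_\sigma$ as $u_{\sigma i}$. Hence vertices with incomparable indices are distinct and non-adjacent. If $\tau\le\sigma$, then $N[u_\tau]$ contains the two non-adjacent vertices $u_{\sigma0}$ and $u_{\sigma1}$, so $u_\tau$ is distinct from both and adjacent to both. Thus the $u_\sigma$ induce a copy of $\cB$, a contradiction.
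\end{proof}

\begin{remark}\label{rem:comb}
Theorem~\ref{thm:binary} implies Theorem~\ref{thm:PRS}. Indeed, a chordal graph that is not tame contains a strict comb of cliques by~\eqref{eq:An} and Lemma~\ref{lem:basic}\ref{b:finite}. In $\cB$, a branch and the siblings of its nodes form one. The improvement is strict. A strict comb of cliques with pairwise non-adjacent $w_i$ has a tree-decomposition into cliques along a star, so it is tame. It has no induced $\cB$, because it has no two anticomplete edges.
\end{remark}

\section{Tree-decompositions into primes}\label{sec:primes}

The adjacency relation of $G^*$ is Diestel's relation of being \emph{simplicially close}~\cite{DMinors,DII}. Clearly $G\subseteq G^*$.

\begin{proof}[Proof of Corollary~\ref{cor:primes}]
We first check that $G^*$ is chordal. Let $u,v$ be non-consecutive vertices of an induced cycle in $G^*$, and let $S$ be a clique of $G$ that separates them in $G$. No edge of $G^*$ joins two components of $G-S$. So $S$ contains an inner vertex of each of the two $u$--$v$ paths in the cycle. These two vertices are adjacent, a contradiction. By Theorem~\ref{thm:main}, it now suffices to show that $G$ has a simplicial tree-decomposition into primes if and only if $G^*$ has a tree-decomposition into cliques.

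Let $(\Gamma,\cV)$ be a simplicial tree-decomposition of $G$ into primes. If a clique $S$ separated two vertices of a bag $V_x$ in $G$, then $S\cap V_x$ would separate them in $G[V_x]$. So the bags are cliques of $G^*$. If $u$ and $v$ lie in no common bag, then the adhesion set of any edge on the path from $\Gamma_u$ to $\Gamma_v$ is a clique of $G$ that contains neither of them and separates them. So every edge of $G^*$ lies in a bag, and $(\Gamma,\cV)$ is a tree-decomposition of $G^*$ into cliques.

Conversely, suppose that $G^*$ has a tree-decomposition into cliques. By Lemma~\ref{lem:maximal}, it has one, $(\Gamma,\cV)$, into distinct maximal cliques. This is also a tree-decomposition of $G$. Given an edge $xy$ of $\Gamma$, pick $u\in V_x\setminus V_y$ and $v\in V_y\setminus V_x$. These lie in no common bag, so some clique $S$ of $G$ separates them in $G$. Every vertex of $V_x\cap V_y$ is adjacent in $G^*$ to both $u$ and $v$, so it lies in $S$. Thus the adhesion sets are cliques of $G$, and consequently the bags are convex in $G$.

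Finally, let $S\subseteq V_x$ be a clique of $G$, and let $u,v\in V_x\setminus S$ be distinct. As $uv$ is an edge of $G^*$, there is an induced $u$--$v$ path in $G-S$. By convexity it lies in $V_x$. Hence $G[V_x]$ is prime.
\end{proof}

In the decomposition just constructed, no bag is included in another. So Corollary~\ref{cor:primes} also holds for the definition used in~\cite{DII}, which requires in addition that no adhesion set includes a bag.

\end{document}
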